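# Topology Identification of Heterogeneous Networks with Hidden Nodes: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many nodes of a dynamical network must be excited and measured before its input/output behavior determines its topology? For identical single-input single-output nodes, it is known that all nodes must be excited or all must be measured. We answer the question for generic heterogeneous networks. Let each of $N$ nodes have $q$ inputs, $q$ outputs and order $qd$, where $d\ge2$. Let $m$ nodes be excited and $p$ nodes be measured. We prove that an unrestricted interconnection becomes identifiable at
$$\frac{m}{N-m}+\frac{p}{N-p}=\frac1{d-1},$$
up to three excited and three measured nodes. Below this threshold, identification is impossible even if the node dynamics are known. Above it, the transfer matrix determines both the interconnection and the node dynamics, globally, up to relabeling and changes of coordinates. In particular, access to a fraction $1/(2d-1)$ of the nodes is necessary and sufficient. We also give a condition on an arbitrary graph under which the true network is the sparsest explanation of the data, and we verify it for random graphs.

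## 1 Introduction

The wiring of a network shapes its behavior. In gene regulation, neuroscience and power distribution, this wiring has to be inferred from experiments. In the same applications, most subsystems can be neither driven nor observed. We call such nodes *hidden*.

The available theory is mostly discouraging about hidden nodes. Gonçalves and Warnick (2008) showed that a transfer matrix alone does not determine a network structure. Networks of single integrators require access to the full state (Paré et al., 2013). Another line of work places unknown dynamics on the edges of a known graph (Hendrickx et al., 2019; Legat and Hendrickx, 2023). There, every node has to be excited or measured (Bazanella et al., 2019), and local identifiability does not imply global identifiability (Hansson, 2026). Methods that allow hidden nodes typically return one of many networks consistent with the data (Coutino et al., 2020) or restrict the hidden part (Tyloo, 2026).

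The closest work is that of van Waarde, Tesi and Camlibel (2019), who study static interconnections of known, possibly distinct, linear systems. They characterize identifiability when all node outputs are measured. They prove that homogeneous single-input single-output (SISO) networks require full measurement or full excitation, and they give a two-node example in which heterogeneity removes this requirement. Zhou (2020) and Zhou and Yin (2021) derive rank conditions for broader classes of known subsystems. To our knowledge, none of these results determines how many nodes can be hidden, and none allows unknown dynamics at the hidden nodes.

This paper determines how far heterogeneity can replace sensors and actuators. There are two main contributions.

1. We locate the threshold for identifiability of a generic network, up to an additive constant. For second-order SISO nodes, two thirds of the network can be hidden. For third-order nodes, four fifths can. Knowing the node dynamics changes the required number of sensors and actuators by at most a constant.
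2. We give a graph condition under which the topology, the weights and the node dynamics are all recovered by choosing the sparsest network that fits the data. The condition holds for almost all directed graphs above the threshold. For sparse random graphs, access to any positive fraction of the nodes suffices.

The mechanism is that each pole of a hidden node probes the signals around that node. When the poles are spread over many time scales, they act like a sequence of gain changes. This resembles the node knockouts of Nabi-Abdolyousefi and Mesbahi (2012), but needs no intervention. Establishing a generic rank at a degenerate example is a standard technique. Our passage from local to global uniqueness adapts two ideas from rigidity theory: the use of a spare vertex (Tanigawa, 2015) and the comparison of different graphs by dimension (Gortler et al., 2019).

Section 2 sets up the problem. Section 3 states the threshold and proves the necessary condition and a local sufficient condition. Section 4 proves global uniqueness and completes the proof of the threshold. Section 5 concludes.

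### Notation

For a matrix $X$ with $q\times q$ blocks, $X_{\mathcal A\mathcal B}$ consists of the block rows in $\mathcal A$ and the block columns in $\mathcal B$. A dot denotes $d/dz$, and $e_k$ is a unit vector. The symbol $[j<i]$ is $1$ if $j<i$ and $0$ otherwise. We use three standard facts.

**(F1)** Minimal realizations are unique up to similarity, and one exists over the field generated by the Markov parameters.

**(F2)** The strictly proper $k\times l$ transfer matrices of McMillan degree $n$ form a manifold of dimension $(k+l)n$, onto which the minimal realizations map submersively (Hazewinkel and Kalman, 1976).

**(F3)** Call a point generic if its coordinates are algebraically independent over $\mathbb Q$. A matrix of rational functions over $\mathbb Q$ attains its maximal rank at every generic point. The values of a family of polynomials over $\mathbb Q$ generate a field whose transcendence degree is at most the maximal rank of their Jacobian, with equality at generic points.

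## 2 Problem formulation

Consider real node systems indexed by $\mathcal V=\{1,\dots,N\}$,
$$x_i(t+1)=A_ix_i(t)+B_iv_i(t),\qquad w_i(t)=C_ix_i(t),\qquad v_i(t)=\sum_jQ_{ij}w_j(t)+u_i(t).$$
Here $x_i\in\mathbb R^{n_i}$, $v_i,w_i\in\mathbb R^q$ and $n=\sum_i n_i$. Throughout, each $G_i(z)=C_i(zI-A_i)^{-1}B_i$ is assumed invertible as a rational matrix. In particular, $B_i$ and $C_i$ have rank $q$. For SISO nodes, the assumption only says that $G_i\neq0$.

The input $u_i$ is present only at the *excited* nodes $i\in\mathcal I$. The output $w_i$ is recorded only at the *measured* nodes $i\in\mathcal O$. We write
$$m=|\mathcal I|,\qquad p=|\mathcal O|,\qquad a=N-m,\qquad b=N-p,\qquad h=N-|\mathcal I\cup\mathcal O|.$$
Thus $h$ is the number of hidden nodes. Let $A,B,C,G$ be the block diagonal matrices formed from the nodes, and put
$$M=G^{-1}-Q,\qquad H=M^{-1}=C(zI-A-BQC)^{-1}B,\qquad F=H_{\mathcal O\mathcal I}.$$
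The data consist of the transfer matrix $F$, or equivalently its first $2n$ Markov parameters.

The topology is the graph $\mathcal G=(\mathcal V,\mathcal E)$ with an edge $(j,i)$ whenever $j\ne i$ and $Q_{ij}\neq0$. A self-loop $Q_{ii}$ can be absorbed into $A_i$ without changing $M$, and we do so whenever the nodes are unknown. No experiment reveals the names of hidden nodes or the coordinates of inaccessible signals. This leads to the following definitions.

**Definition 1.** Two networks are *equivalent* if
$$\bar M_{ij}=D_i\,M_{\pi(i)\pi(j)}\,\tilde D_j\qquad\text{for all }i,j.$$
Here $\pi$ is a permutation that moves only hidden nodes, and $D_i,\tilde D_j$ are constant invertible matrices with $D_i=I$ for $i\in\mathcal I$ and $\tilde D_j=I$ for $j\in\mathcal O$.

Equivalent networks have the same $F$, and the same graph up to $\pi$. The matrices $D_i,\tilde D_j$ have $q^2(a+b)$ free entries.

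**Definition 2.** A network is *identifiable* if every network with node orders $\bar n_i\le n_i$ and the same $F$ is equivalent to it. It is *identifiable with known nodes* if this holds for all networks with the same $G_i$. It is *locally identifiable* if this holds for all nearby networks with the same graph and orders.

**Definition 3.** A network on $\mathcal G$ is *generic* if the entries of all $A_i,B_i,C_i,Q_{ii}$ and of all $Q_{ij}$ with $(j,i)\in\mathcal E$ are algebraically independent over $\mathbb Q$.

Almost every choice of parameters is generic. An unrestricted interconnection matrix corresponds to the complete graph.

**Problem 1.** Determine for which $m$ and $p$ a generic network is identifiable.

**Problem 2.** Recover an unknown graph from $F$ when there are hidden nodes and the node dynamics are unknown.

## 3 Conditions for topological identifiability

The table lists the results, with **N** for necessary and **S** for sufficient.

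| Result | Content |
|---|---|
| Thm. 1 | **N** and **S** threshold, up to a constant |
| Thm. 3 | **N** condition, even with known nodes |
| Thm. 4 | **S** graph condition for local identifiability |
| Thm. 6 | **S** graph condition for global recovery |

Our answer to Problem 1 is the following.

**Theorem 1.** *Let $d\ge2$ and $m,p<N$. Consider a generic network on the complete graph with $n_i=qd$ for all $i$.*

*(i) The network is not identifiable, even with known nodes, if*
$$\frac{m+\frac12}{N-m}+\frac{p+\frac12}{N-p}<\frac1{d-1}.$$

*(ii) The network is identifiable if $m,p\ge2$, some node is both excited and measured, and*
$$\frac{m-2}{N-m}+\frac{p-2}{N-p}\ge\frac1{d-1}.$$

*Part (i) remains true for orders $2q\le n_i\le qd$, and part (ii) for orders $n_i\ge qd$.*

If a selection of nodes is not ruled out by (i), and $m,p<N-3$, then three more excited and three more measured nodes suffice for (ii). The proof is completed in Section 4.3. We begin by showing that generic nodes cannot be mixed or split by constant transformations.

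**Lemma 2.** *Consider a generic network with all $n_i\ge2q$. If constant matrices $P,\tilde P$ satisfy $P\dot M=\dot M\tilde P$, then $P=\tilde P=\bigoplus_i c_iI_q$ for scalars $c_i$.*

**Proof.** The stated pairs always solve this linear equation. By (F3), it suffices to find one choice of nodes for which there are no other solutions. Take
$$G_i^{-1}=zE+\sum_{k=1}^{n_i-q}\frac{f_kf_k^\top}{z-\zeta_{ik}}.$$
Here $E$ is invertible with no zero entries, all $\zeta_{ik}$ are distinct, and $f_1,f_2,\dots$ run cyclically through $e_1,\dots,e_q$. This is a node of order $n_i$, with state consisting of $w_i$ and the signals $f_k^\top w_i/(z-\zeta_{ik})$.

Comparing poles gives $Pee^\top=ee^\top\tilde P$ for every standard unit vector $e\in\mathbb R^{qN}$. Hence $P=\tilde P$ is diagonal. Comparing constant terms shows that $P$ commutes with $I_N\otimes E$, so it is scalar on each block. □

If two networks have the same nodes, then $\dot{\bar M}=\dot M$. By Lemma 2, the networks that have the same nodes as a generic network and are equivalent to it are therefore exactly those with
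$$\bar Q=D^{-1}QD,\qquad D=\bigoplus_i c_iI_q,\qquad c_i=1\ \text{ for }i\in\mathcal I\cup\mathcal O.\tag{1}$$
So with known nodes, identifiability means that only one scale factor per hidden node is undetermined.

**Theorem 3.** *A generic network on the complete graph with all $n_i\ge2q$ is not identifiable with known nodes if*
$$q^2N^2-h>\rho:=q^2mp+qp\sum_{j\notin\mathcal I}n_j+qm\sum_{i\notin\mathcal O}n_i.$$

**Proof.** The derivative of $Q\mapsto F$ in direction $\Delta$ is $H_{\mathcal O\mathcal V}\Delta H_{\mathcal V\mathcal I}$. From $HM=MH=I$ we obtain, after reordering blocks,
$$H_{\mathcal O\mathcal V}=H_{\mathcal O\mathcal O}\begin{pmatrix}I&Q_{\mathcal O\mathcal O^c}(M_{\mathcal O^c\mathcal O^c})^{-1}\end{pmatrix},\qquad H_{\mathcal V\mathcal I}=\begin{pmatrix}I\\(M_{\mathcal I^c\mathcal I^c})^{-1}Q_{\mathcal I^c\mathcal I}\end{pmatrix}H_{\mathcal I\mathcal I}.$$
The two inverses are transfer matrices of subnetworks, of orders $\sum_{i\notin\mathcal O}n_i$ and $\sum_{j\notin\mathcal I}n_j$. Let $\hat A_1,\hat A_2$ be their state matrices, and put $\Omega_k=(zI-\hat A_k)^{-1}$. Apart from the fixed outer factors, the derivative has the form
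$$Y_0+\hat C_1\Omega_1Y_1+Y_2\Omega_2\hat B_2+\hat C_1\Omega_1Y_3\Omega_2\hat B_2,\tag{2}$$
where $\hat C_1,\hat B_2$ are fixed and the $Y_k$ are constant.

If $\hat A_1$ and $\hat A_2$ have disjoint spectra, we can write $Y_3=\hat A_1Z-Z\hat A_2$. Then $\Omega_1Y_3\Omega_2=\Omega_1Z-Z\Omega_2$, so the last term of (2) is redundant. Counting the entries of $Y_0,Y_1,Y_2$ shows that the matrices (2) span a space of dimension at most $\rho$. By lower semicontinuity of rank, the same bound holds for all $\hat A_1,\hat A_2$.

The rank of the derivative is constant near a generic $Q$. Hence the matrices $\bar Q$ near $Q$ with the same $F$ form a manifold of dimension at least $q^2N^2-\rho>h$. The $h$-parameter family (1) cannot cover it. □

We turn to sufficiency, for an arbitrary graph. An edge $(j,i)$ is *inner* if $j\notin\mathcal I$ and $i\notin\mathcal O$. A set $\mathcal J$ of nodes is *matched to $\mathcal I$* if there is an injection $\mu:\mathcal J\to\mathcal I$ with $\mu(j)=j$ for $j\in\mathcal I$ and $(\mu(j),j)\in\mathcal E$ otherwise. Being *matched to $\mathcal O$* is defined in the same way, with the edges reversed.

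Given a numbering of the nodes and real numbers $\xi_i$ ($i\notin\mathcal O$) and $\eta_j$ ($j\notin\mathcal I$), put
$$\omega_{ij}=\eta_j-\xi_i+[j<i].$$
We *charge* an inner edge $(j,i)$ to its head $i$ if $\omega_{ij}<0$, and to its tail $j$ if $\omega_{ij}>0$.

**Definition 4.** The graph is *$d$-resolvable* if every single node is matched to $\mathcal I$ and to $\mathcal O$, and the numbering and $\xi,\eta$ can be chosen so that every inner edge is charged and the following hold.

(a) For each $i\notin\mathcal O$, the tails of the edges charged to the head $i$ split into $d-1$ groups, each of which together with $i$ is matched to $\mathcal I$.

(b) For each $j\notin\mathcal I$, the heads of the edges charged to the tail $j$ split into $d-1$ groups, each of which together with $j$ is matched to $\mathcal O$.

Groups may be empty. Roughly speaking, each node can account for $(d-1)(m-1)$ incoming and $(d-1)(p-1)$ outgoing edges.

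**Theorem 4.** *Let $d\ge2$, let $\mathcal G$ be $d$-resolvable, and let all $n_i\ge qd$. For a generic network on $\mathcal G$, the following hold.*

*(i) $F$ has McMillan degree $n$.*

*(ii) The Markov parameters of $F$ generate a field of transcendence degree at least*
$$r:=q^2|\mathcal E|+2qn-q^2(a+b).$$

*(iii) The network is locally identifiable.*

The proof rests on a special choice of nodes. Fix a matrix $Q^0$ with zero diagonal blocks and generic weights on $\mathcal E$, and define
$$R_j=\begin{cases}I_{j\mathcal I}&j\in\mathcal I,\\Q^0_{j\mathcal I}&j\notin\mathcal I,\end{cases}\qquad S_i=\begin{cases}I_{\mathcal Oi}&i\in\mathcal O,\\Q^0_{\mathcal Oi}&i\notin\mathcal O.\end{cases}$$
If $\mathcal J$ is matched to $\mathcal I$, the rows of all $R_j$ with $j\in\mathcal J$ are linearly independent. Indeed, this is clear when the matching edges have weight $I$ and the others have weight $0$, and (F3) applies. The dual statement holds for the columns of the $S_i$. In particular, every $R_j$ and $S_i$ has rank $q$. Let the columns of $K_i$ span the kernel of $R_i$, and let the rows of $L_j$ span the left kernel of $S_j$.

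**Lemma 5.** *Under the assumptions of Theorem 4, there are nodes $G_i=\operatorname{diag}(g_{i1},\dots,g_{iq})$ of McMillan degree $n_i$ with the following properties.*

*(i) Every $g_{ik}$ has relative degree one. All poles are real, simple and distinct. No pole or zero of one node is a pole or zero of another.*

*(ii) Let constant $q\times q$ matrices $X_{ij}$ be given on the inner edges. Suppose that for all $i\notin\mathcal O$, $j\notin\mathcal I$ and $k$,*
$$e_k^\top\sum_{j'}X_{ij'}G_{j'}(\lambda)R_{j'}K_i\quad\text{is the same at all poles }\lambda\text{ of }g_{ik},\tag{3}$$
$$L_j\sum_{i'}S_{i'}G_{i'}(\lambda)X_{i'j}\,e_k\quad\text{is the same at all poles }\lambda\text{ of }g_{jk}.\tag{4}$$
*Then all $X_{ij}$ vanish.*

**Proof.** Fix $i\notin\mathcal O$. For scalars $c_j$, consider the equations
$$\sum_jc_j^t\,y_jR_jK_i=0,\qquad t=0,\dots,d-2,\tag{5}$$
in row vectors $y_j$, where $j$ runs over the tails of the edges charged to the head $i$. Give $c_j$ a common value on each group in Definition 4(a), with different values on different groups. By invertibility of the Vandermonde matrix, (5) then says that $\sum y_jR_j$ lies in the row space of $R_i$ for each group separately. The matching condition gives $y_j=0$.

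Hence, for generic $c_1,\dots,c_N$, system (5) has only the zero solution for every $i$. The same holds for the dual systems associated with Definition 4(b). Fix such $c_j$.

For $\varepsilon>0$, consider the following system in all the $X_{ij}$, with $t=0,\dots,d-2$:
$$\begin{aligned}\sum_j\varepsilon^{[j<i]}c_j^{\,t+[j<i]}X_{ij}R_jK_i&=0&&(i\notin\mathcal O),\\ \sum_i\varepsilon^{[i<j]}c_i^{\,t+[i<j]}L_jS_iX_{ij}&=0&&(j\notin\mathcal I).\end{aligned}\tag{6}$$
Multiply the first line by $\varepsilon^{-2\xi_i}$ and the second by $\varepsilon^{-2\eta_j-1}$, and substitute
$$X_{ij}=\varepsilon^{\xi_i+\eta_j+|\omega_{ij}|}\,Y_{ij}.$$
Since $[i<j]=1-[j<i]$, the unknown $Y_{ij}$ now carries the factor $\varepsilon^{|\omega_{ij}|+\omega_{ij}}$ in the first line and $\varepsilon^{|\omega_{ij}|-\omega_{ij}}$ in the second.

As $\varepsilon\to0$, each unknown therefore survives only in the equations of the node to which its edge is charged. The limit splits into the systems (5) and their duals, up to nonzero scalings of the unknowns, so it has only the zero solution. Consequently, so does (6) for some small $\varepsilon>0$, which we fix.

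We now realize (6) as a limit of (3) and (4). For $\theta>1$, put
$$g_{jk}(z)=\sum_{t=0}^{d-1}(\varepsilon c_j)^t\frac{\lambda_{jkt}}{\lambda_{jkt}-z},\qquad\lambda_{jkt}=\theta^{(tN+j)q+k}.$$
The exponents of $\theta$ increase with the lexicographic order of $(t,j,k)$. For $j\neq i$, it follows that $G_j(\lambda_{ikt})$ tends to $\sum_{s=t+[j<i]}^{d-1}(\varepsilon c_j)^sI$ as $\theta\to\infty$. Hence
$$G_j(\lambda_{ikt})-G_j(\lambda_{ik,t+1})\longrightarrow(\varepsilon c_j)^{t+[j<i]}I,\qquad t=0,\dots,d-2.$$
Thus the differences of (3) and (4) between consecutive poles tend to (6), up to the factors $\varepsilon^t$. For large $\theta$ they have only the zero solution.

This property survives small changes of the poles and residues. It also survives adding $n_i-qd$ further poles with small residues to $g_{i1}$. A generic change of this kind gives (i) and the required degrees. □

**Proof of Theorem 4.** Take minimal realizations of the nodes in Lemma 5.

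*Minimality.* Give each unexcited node $j$ a single incoming edge, of weight $I$, from an excited neighbor $\mu(j)$. Set all other weights to zero. The closed-loop eigenvalues are then the node poles, and they are simple.

Let $\lambda$ be a pole of node $j$, with left eigenvector $y$ of $A_j$. The corresponding closed-loop mode has input gain $yB_j$ if $j$ is excited, and $yB_jG_{\mu(j)}(\lambda)$ otherwise. Both are nonzero, so this network is controllable. The dual construction is observable. By (F3), a generic network is both, which proves (i).

*The differential at weak coupling.* By (F2), the matrices $M$ on $\mathcal G$ form a manifold of dimension $q^2|\mathcal E|+2qn$. A tangent vector $X$ has constant blocks $X_{ij}$ on the edges and diagonal blocks $X_{ii}=G_i^{-1}\Gamma_iG_i^{-1}$. Here $\Gamma_i$ is strictly proper, with poles only at poles of $G_i$. The differential of $F$ is $X\mapsto-H_{\mathcal O\mathcal V}XH_{\mathcal V\mathcal I}$.

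Take $Q=\sigma Q^0$, so that $H=G+\sigma GQ^0G+O(\sigma^2)$. Remove the invertible outer factors $G_{\mathcal O\mathcal O}$ and $G_{\mathcal I\mathcal I}$. Divide $X_{ij}$ by $\sigma$ once if $i\notin\mathcal O$, and once more if $j\notin\mathcal I$. As $\sigma\to0$, the equation for the kernel of the differential becomes
$$\sum_{i,j}U_iX_{ij}V_j=0,\qquad U_i=\begin{cases}S_i&i\in\mathcal O,\\S_iG_i&i\notin\mathcal O,\end{cases}\qquad V_j=\begin{cases}R_j&j\in\mathcal I,\\G_jR_j&j\notin\mathcal I.\end{cases}\tag{7}$$
We claim that the solution space of (7) has dimension at most $q^2(a+b)$.

Fix $i\notin\mathcal O$ and multiply (7) on the right by $K_i$. This removes all terms containing $V_i$. At a pole $\lambda$ of $g_{ik}$, the only remaining singular terms are those containing $U_i$. Taking the residue and using $S_ie_k\ne0$ gives
$$e_k^\top\Big(\sum_{j\in\mathcal I\setminus\{i\}}X_{ij}R_j+\sum_{j\notin\mathcal I\cup\{i\}}X_{ij}G_j(\lambda)R_j\Big)K_i=0.\tag{8}$$
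The first sum does not depend on $\lambda$, so (3) holds. Dually, (4) holds. By Lemma 5, $X_{ij}=0$ on all inner edges.

Now (8) and its dual give constant matrices $\beta_i,\alpha_j$ with
$$\sum_{j\in\mathcal I\setminus\{i\}}X_{ij}R_j=\beta_iR_i\quad(i\notin\mathcal O),\qquad\sum_{i\in\mathcal O\setminus\{j\}}S_iX_{ij}=S_j\alpha_j\quad(j\notin\mathcal I).$$
If $i\in\mathcal I$, block column $i$ of the first equation shows that $\beta_i=0$. Likewise $\alpha_j=0$ if $j\in\mathcal O$.

The left side of (7) is therefore a constant plus one term $S_iW_iR_i$ for each node, where
$$W_i=\begin{cases}\Gamma_i+G_i\beta_i+\alpha_iG_i&i\text{ hidden},\\\Gamma_iG_i^{-1}&i\in\mathcal I\setminus\mathcal O,\\G_i^{-1}\Gamma_i&i\in\mathcal O\setminus\mathcal I,\\X_{ii}&i\in\mathcal I\cap\mathcal O.\end{cases}$$
Terms of different nodes have no finite pole in common, so no $W_i$ has a finite pole. In the first case $W_i$ is strictly proper, hence zero. In the next two cases it is proper, hence constant.

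Thus all blocks of $X$ outside $X_{\mathcal O\mathcal I}$ are determined by $2h+(b-h)+(a-h)=a+b$ constant $q\times q$ matrices. Equation (7) then determines $X_{\mathcal O\mathcal I}$. This proves the claim.

*Conclusion.* The differential has rank at least $r$ for small $\sigma\neq0$, and hence at every generic network. By (F3), this gives (ii).

Near a generic network, the matrices $M$ with the same $F$ therefore form a manifold of dimension at most $q^2(a+b)$. By (i), the rows of $H_{\mathcal V\mathcal I}$ and the columns of $H_{\mathcal O\mathcal V}$ are linearly independent over $\mathbb R$. So the matrices $D_i,\tilde D_j$ act freely, and their orbit has dimension $q^2(a+b)$. The orbit thus fills the manifold locally, which gives (iii). □

## 4 Topology identification approach

We now address Problem 2. We set aside a few accessible nodes and use the others to restrict the remaining subnetwork. The edges at the nodes set aside then provide a linear test that rejects every false candidate.

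### 4.1 Reduction to a subnetwork

Let $\emptyset\ne\mathcal T\subseteq\mathcal I\cap\mathcal O$ and $\mathcal W=\mathcal V\setminus\mathcal T$. We call the subnetwork on $\mathcal W$ the *core* and mark its data with a prime. Thus $\mathcal I'=\mathcal I\setminus\mathcal T$, $\mathcal O'=\mathcal O\setminus\mathcal T$, $M'=M_{\mathcal W\mathcal W}$, $H'=(M')^{-1}$ and $F'=H'_{\mathcal O'\mathcal I'}$. The numbers $a$ and $b$ are the same for the core. Block inversion gives
$$\begin{aligned}F'&=F_{\mathcal O'\mathcal I'}-F_{\mathcal O'\mathcal T}F_{\mathcal T\mathcal T}^{-1}F_{\mathcal T\mathcal I'},\\Q_{\mathcal T\mathcal W}H'_{\mathcal W\mathcal I'}&=F_{\mathcal T\mathcal T}^{-1}F_{\mathcal T\mathcal I'},\\H'_{\mathcal O'\mathcal W}Q_{\mathcal W\mathcal T}&=F_{\mathcal O'\mathcal T}F_{\mathcal T\mathcal T}^{-1},\\M_{\mathcal T\mathcal T}-Q_{\mathcal T\mathcal W}H'Q_{\mathcal W\mathcal T}&=F_{\mathcal T\mathcal T}^{-1}.\end{aligned}\tag{9}$$
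All four left sides are therefore determined by the data.

### 4.2 Topology identification

**Theorem 6.** *Let $d\ge2$, and consider a generic network on $\mathcal G$ with all $n_i\ge qd$. Suppose that*

- *the graph of the core is $d$-resolvable with respect to $\mathcal I'$ and $\mathcal O'$, and*
- *every node of $\mathcal W$ has an edge from $\mathcal T$ and an edge to $\mathcal T$.*

*Let a second network on $\mathcal V$ have the same $F$. If its core has no more edges and no larger total order than the true core, then the two networks are equivalent.*

The second network need not be generic, and its graph is otherwise arbitrary.

**Proof.** We mark the second network with a bar. By (9), $\bar F'=F'$. Let $\mathbb K$ be the field generated by the Markov parameters of $F'$. By Theorem 4, $F'$ has McMillan degree $n'$, and
$$\operatorname{trdeg}\mathbb K\ge r':=q^2|\mathcal E'|+2qn'-q^2(a+b).$$

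Fix a minimal realization $(\hat A,\hat B,\hat C)$ of $F'$ over $\mathbb K$. Both cores are minimal realizations of $F'$. By (F1), we can write
$$H'=\mathsf C(zI-\hat A)^{-1}\mathsf B,\qquad\bar H'=\bar{\mathsf C}(zI-\hat A)^{-1}\bar{\mathsf B}.$$
Here $\mathsf B,\bar{\mathsf B}$ have full column rank, and their block columns in $\mathcal I'$ equal $\hat B$. Likewise, $\mathsf C,\bar{\mathsf C}$ have full row rank, and their block rows in $\mathcal O'$ equal $\hat C$.

The matrices $\mathsf C$ and $\mathsf B$ are the unique solutions of the linear equations
$$\mathsf C(zI-\hat A)^{-1}\hat B=H'_{\mathcal W\mathcal I'},\qquad\hat C(zI-\hat A)^{-1}\mathsf B=H'_{\mathcal O'\mathcal W}.$$
So their entries lie in the field generated by the Markov parameters of $H'$. The same holds for the barred matrices.

*Step 1: the row space of $\bar{\mathsf C}$ and the column space of $\bar{\mathsf B}$ are algebraic over $\mathbb K$.* Adjoin to $\mathbb K$ the entries of the reduced echelon bases of these two spaces, and call the result $\mathbb L$. Let $\mathbb F\supseteq\mathbb L$ be generated by the Markov parameters of $\bar H'$.

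Choose block diagonal $D,\tilde D$ as in Definition 1, with their $q^2(a+b)$ free entries algebraically independent over $\mathbb F$. The core $D\bar M'\tilde D$ has the same graph, orders and transfer matrix as $\bar M'$. Its matrices are $\tilde D^{-1}\bar{\mathsf C}$ and $\bar{\mathsf B}D^{-1}$, which span the same two spaces. Hence the field $\mathbb F_D$ generated by the Markov parameters of $(D\bar M'\tilde D)^{-1}$ contains $\mathbb L$.

These Markov parameters are polynomials in the edge weights and in the Markov parameters of the nodes. By (F2), (F3) and the assumptions on the second core,
$$\operatorname{trdeg}\mathbb F_D\le q^2|\mathcal E'|+2qn'.$$
On the other hand, $\bar{\mathsf B}$ and $\bar{\mathsf C}$ have full rank. So the entries of $D$ and $\tilde D$ lie in the compositum $\mathbb F\,\mathbb F_D$, and
$$\operatorname{trdeg}(\mathbb F_D/\mathbb L)\ge\operatorname{trdeg}(\mathbb F\,\mathbb F_D/\mathbb F)\ge q^2(a+b).$$
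Therefore $\operatorname{trdeg}\mathbb L\le r'\le\operatorname{trdeg}\mathbb K$, and $\mathbb L$ is algebraic over $\mathbb K$.

*Step 2: these spaces equal those of the true core.* By (9) and minimality,
$$Q_{\mathcal T\mathcal W}\mathsf C=\bar Q_{\mathcal T\mathcal W}\bar{\mathsf C},\qquad\mathsf BQ_{\mathcal W\mathcal T}=\bar{\mathsf B}\bar Q_{\mathcal W\mathcal T}.\tag{10}$$
Let the columns of a matrix $Z$ over $\mathbb L$ span $\ker\bar{\mathsf C}$, and let $\mathsf C_j$ denote block row $j$ of $\mathsf C$. Then
$$\sum_{j\in\mathcal W}Q_{tj}\,\mathsf C_jZ=0\qquad\text{for all }t\in\mathcal T.$$
By Step 1, the entries of $\mathsf C_jZ$ are algebraic over the field generated by the parameters of the true core. The weights of the edges from $\mathcal W$ to $\mathcal T$ are algebraically independent over that field. Hence $\mathsf C_jZ=0$ whenever $j$ has an edge to $\mathcal T$, which is the case for every $j\in\mathcal W$.

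It follows that $\mathsf C=P_2\bar{\mathsf C}$ for an invertible matrix $P_2$. Dually, $\mathsf B=\bar{\mathsf B}P_1$ for an invertible $P_1$. Thus $H'=P_2\bar H'P_1$, that is,
$$\bar M'=P_1M'P_2.$$

*Step 3: $P_1$ and $P_2$ respect the nodes.* Let $E_k$ be the coordinate projection onto block $k$. The derivative of $\bar M'$ is block diagonal, so it commutes with $E_k$. This gives
$$(P_1^{-1}E_kP_1)\,\dot M'=\dot M'\,(P_2E_kP_2^{-1}).$$
By Lemma 2, the two matrices in parentheses are equal and scalar on each block. They are projections of rank $q$, so both equal $E_{\pi(k)}$ for some permutation $\pi$.

Hence the nonzero blocks of $P_1$ are in positions $(k,\pi(k))$, and those of $P_2$ are in positions $(\pi(k),k)$. For $k\in\mathcal O'$ we have $\mathsf C_k=\bar{\mathsf C}_k$, so $\pi(k)=k$ and $(P_2)_{kk}=I$. For $k\in\mathcal I'$ we likewise get $\pi(k)=k$ and $(P_1)_{kk}=I$.

Finally, (10) gives $\bar Q_{\mathcal T\mathcal W}=Q_{\mathcal T\mathcal W}P_2$ and $\bar Q_{\mathcal W\mathcal T}=P_1Q_{\mathcal W\mathcal T}$. The last line of (9) then gives $\bar M_{\mathcal T\mathcal T}=M_{\mathcal T\mathcal T}$. The networks are equivalent. □

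Theorem 6 yields a recovery rule. Among all networks that reproduce $F$ and whose core has the least possible order, choose one with the fewest core edges. The result is equivalent to the true network. The rule needs no knowledge of the graph, the node dynamics or the individual node orders.

**Example 1.** Suppose that each excited node has an edge to every other node, and each measured node has an edge from every other node. Let the inner edges be arbitrary, with at most $\Delta$ entering any node. Take $p=2$ and $m=2+\lceil\Delta/(d-1)\rceil$, and let $\mathcal T$ consist of one node that is both excited and measured. The choice $\eta_j=0$, $\xi_i=2$ charges every inner edge to its head, and Theorem 6 applies. The number of accessible nodes is independent of $N$.

### 4.3 Complete and random graphs

To reach the threshold, the inner edges must be shared evenly between heads and tails.

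**Lemma 7.** *Let $a,b\ge1$ and $\tau\in[0,1]$. There are a numbering and numbers $\xi_i,\eta_j$ that charge every inner edge of the complete graph, with at most $\lceil\tau a\rceil$ edges charged to each head and at most $\lceil(1-\tau)b\rceil$ to each tail.*

**Proof.** For a small $\delta>0$, list the points of the two progressions
$$\tfrac1a,\ \tfrac2a,\ \dots,\ 1\qquad\text{and}\qquad\delta,\ \delta+\tfrac1b,\ \dots,\ \delta+\tfrac{b-1}b$$
in increasing order. The list contains $\min(a,b)\ge h$ disjoint pairs of neighbors with one point from each progression. Indeed, if $b\le a$, pair each point of the second progression with its successor. Otherwise, pair each point of the first with its predecessor.

Assign the first progression to the unexcited nodes as the numbers $\eta_j$. Assign the second to the unmeasured nodes as numbers $\chi_i$, in such a way that each hidden node receives one of the pairs. Number the nodes in the order of the list, with $\mathcal I\cap\mathcal O$ last. For an inner edge $(j,i)$, we then have $j<i$ exactly when $\eta_j<\chi_i$.

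With $\xi_i=\chi_i+\tau$, it follows that
$$\omega_{ij}=\big((\eta_j-\chi_i)\bmod1\big)-\tau,$$
which is nonzero for all but finitely many $\delta$. So the edges charged to a head correspond to points of the first progression in an open arc of length $\tau$ on $\mathbb R/\mathbb Z$. The edges charged to a tail correspond to points of the second in an open arc of length $1-\tau$. Counting these points gives the bounds. □

**Proof of Theorem 1.** (i) We have $h\le(a+b)/2$ and $N^2=ab+mp+pa+mb$. The hypothesis therefore gives
$$ab-h>(d-1)(pa+mb),\qquad\text{that is,}\qquad N^2-h>mp+d(pa+mb).$$
Since $n_i\le qd$, Theorem 3 applies.

(ii) Let $\mathcal T$ be a single node of $\mathcal I\cap\mathcal O$. Put $\alpha=(d-1)(m-2)$ and $\beta=(d-1)(p-2)$, so that the hypothesis reads $\alpha/a+\beta/b\ge1$. Apply Lemma 7 to the core with $\tau=\min(\alpha/a,1)$. Each head is charged at most $\alpha$ edges, and each tail at most $\beta$.

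Split these into $d-1$ groups of size at most $m-2$ and $p-2$, respectively. The core is complete and has $m-1$ excited and $p-1$ measured nodes, so all required matchings exist. Thus the core is $d$-resolvable. No core has more edges than the complete one, and Theorem 6 gives identifiability. □

**Corollary 8.** *In the setting of Theorem 1, let $\mathcal I=\mathcal O$ have $k<N$ elements, and put*
$$k_0=\Big\lceil\frac{N-1}{2d-1}\Big\rceil.$$
*If $k<k_0$, the network is not identifiable, even with known nodes. If $k\ge k_0+2$, it is identifiable.*

**Proof.** Here $a=b=h=N-k$. If $k<k_0$, then $h-1>2(d-1)k$, which implies the inequality of Theorem 3. If $k\ge k_0+2$, then $h\le2(d-1)(k-2)$, which is the inequality of Theorem 1(ii). □

**Remark 1.** In the setting of Corollary 8, Theorem 4 is exactly sharp: the network is locally identifiable if and only if
$$h-1\le2(d-1)(k-1).$$
For sufficiency, number the hidden nodes $1,\dots,h$, and take $\eta_j=j/h$ and $\xi_i=(i+\alpha+\frac12)/h$ with $\alpha=(d-1)(k-1)$. Each head is charged at most $\alpha$ edges, and so is each tail.

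For necessity, use the last line of (9) with $\mathcal T=\mathcal I$. The hidden nodes and their edges have $q^2(h(h-1)+2hk+2dh-2h)$ parameters modulo equivalence. They enter $F$ only through a $qk\times qk$ transfer matrix of degree at most $qdh$, which has $2q^2kdh$ parameters. Comparing the two counts gives the inequality.

**Corollary 9.** *Fix $d\ge2$, and let $N\to\infty$ with $m/N\to\mu_1$ and $p/N\to\mu_2$, where $0<\mu_1,\mu_2<1$. Include each directed edge independently with probability $\gamma$, where $\gamma\to\gamma_0$ and $\gamma N/\log N\to\infty$. Fix a set $\mathcal T\subseteq\mathcal I\cap\mathcal O$ of size $\lceil2\log N/\gamma\rceil$. If*
$$\frac{\mu_1}{1-\mu_1}+\frac{\mu_2}{1-\mu_2}>\frac{\gamma_0}{d-1},$$
*then the graph satisfies the hypotheses of Theorem 6 with probability tending to one.*

**Proof.** The probability that some node of $\mathcal W$ lacks an edge from $\mathcal T$ or an edge to $\mathcal T$ is at most $2N(1-\gamma)^{|\mathcal T|}\le2/N$. Note also that $|\mathcal T|=o(N)$.

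By hypothesis, we can choose $\tau\in[0,1]$ and $\epsilon>0$ such that
$$\gamma_0\tau(1-\mu_1)<(d-1)(\mu_1-3\epsilon),\qquad\gamma_0(1-\tau)(1-\mu_2)<(d-1)(\mu_2-3\epsilon).$$
Charge the inner edges as in Lemma 7. By Hoeffding's inequality, with probability tending to one, each head is charged at most $(d-1)(\mu_1-2\epsilon)N$ edges and each tail at most $(d-1)(\mu_2-2\epsilon)N$. Split them into $d-1$ groups of nearly equal size.

The groups depend only on the inner edges, whereas the matchings use only the other edges. Construct each matching greedily. At every step at least $\epsilon N$ partners are unused, so the step fails with probability at most $e^{-\epsilon\gamma N}$. There are $O(N^2)$ steps in total, including those for single nodes. The total failure probability tends to zero. □

With $\gamma=1/2$, Corollary 9 covers almost all directed graphs. With $\gamma_0=0$, it shows that any positive fraction of accessible nodes suffices, already for second-order SISO nodes.

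## 5 Conclusions

We have determined, up to an additive constant, how many nodes of a generic heterogeneous network must be excited and measured. Homogeneous SISO networks need all nodes to be excited or all to be measured. Heterogeneous nodes of order $d$ per channel need access to only a fraction $1/(2d-1)$ of the network, and the same data then determine the dynamics of the hidden nodes. On a large class of graphs, the true topology is the sparsest one that fits the data.

Several questions remain. The threshold is sharp for nodes of equal order, while for unequal orders our necessary and sufficient conditions can differ by a factor. The global result uses at least one node that is both excited and measured, although the local result does not. Finally, the recovery rule assumes exact data and requires solving polynomial equations. We have not given an efficient algorithm or bounds on the sensitivity to noise, and both would be valuable near the threshold.

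## References

A. S. Bazanella, M. Gevers and J. M. Hendrickx (2019). Network identification with partial excitation and measurement. *Proc. IEEE Conference on Decision and Control*.

M. Coutino, E. Isufi, T. Maehara and G. Leus (2020). State-space network topology identification from partial observations. *IEEE Trans. Signal and Information Processing over Networks* 6. arXiv:1906.10471.

J. Gonçalves and S. Warnick (2008). Necessary and sufficient conditions for dynamical structure reconstruction of LTI networks. *IEEE Trans. Automatic Control* 53(7).

S. J. Gortler, L. Theran and D. P. Thurston (2019). Generic unlabeled global rigidity. *Forum of Mathematics, Sigma* 7. arXiv:1806.08688.

A. Hansson (2026). Generic local identifiability does not imply generic global identifiability in linear dynamic networks. arXiv:2610.18228.

M. Hazewinkel and R. E. Kalman (1976). On invariants, canonical forms and moduli for linear, constant, finite dimensional, dynamical systems. In *Mathematical Systems Theory*, Springer.

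J. M. Hendrickx, M. Gevers and A. S. Bazanella (2019). Identifiability of dynamical networks with partial node measurements. *IEEE Trans. Automatic Control* 64(6). arXiv:1803.05885.

A. Legat and J. M. Hendrickx (2023). Combinatorial characterization for global identifiability of separable networks with partial excitation and measurement. arXiv:2309.14892.

M. Nabi-Abdolyousefi and M. Mesbahi (2012). Network identification via node knockout. *IEEE Trans. Automatic Control* 57(12).

P. E. Paré, V. Chetty and S. Warnick (2013). On the necessity of full-state measurement for state-space network reconstruction. *Proc. IEEE GlobalSIP*.

S. Tanigawa (2015). Sufficient conditions for the global rigidity of graphs. *J. Combinatorial Theory, Series B* 113. arXiv:1403.3742.

M. Tyloo (2026). Network reconstruction in consensus algorithms with hidden agents. arXiv:2604.05709.

H. J. van Waarde, P. Tesi and M. K. Camlibel (2019). Topology identification of heterogeneous networks: Identifiability and reconstruction. arXiv:1909.11054.

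T. Zhou (2020). Structure identifiability of an NDS with LFT parametrized subsystems. arXiv:2005.13429.

T. Zhou and K. Yin (2021). Global structure identifiability and reconstructibility of an NDS with descriptor subsystems. arXiv:2107.01124.
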